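# The complexity of consensus halving with arbitrarily many cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study search problems arising from the Borsuk–Ulam theorem when the theorem holds with room to spare. In consensus halving, an interval must be divided into two parts that each of $n$ agents values almost equally. A solution with $n$ cuts always exists and is PPA-complete to find. Hardness was known to persist for up to $n+n^{1-\delta}$ cuts, while for additive valuations $O(n\log(1/\varepsilon))$ cuts make the problem easy. We show that without additivity extra cuts do not help. For three agents with monotone submodular valuations, or two agents with general valuations, the problem is PPA-complete for every polynomial number of cuts. Both numbers of agents are optimal unless PPA is tractable. We also prove that Tucker's lemma is PPA-complete in every dimension $d\ge2$, even if only the labels $\pm1,\pm2$ are used. The proofs rest on an odd map to the plane, defined for any number of cuts at once, whose angle of rotation encodes a parity argument.

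## 1. Introduction

This paper asks whether a total search problem becomes easier when a solution may use far more resources than its existence requires. Our main example is *consensus halving*. Each of $n$ agents assigns values to subsets of $[0,1]$. We must cut the interval and collect the resulting subintervals into two parts, so that for every agent the values of the parts differ by at most $\varepsilon$. By the Borsuk–Ulam theorem, $n$ cuts suffice. This only requires the valuations to be continuous [HR65, AW86, SS03].

The divisions with $d$ cuts are parametrised by the sphere $S^d$, and the agents' differences in value form an odd map $S^d\to\mathbb R^n$. Allowing $d>n$ cuts therefore means looking for an approximate zero of an odd map whose domain has larger dimension than its range. In the discrete version, Tucker's lemma, it means labelling a $d$-dimensional grid with only $n$ pairs of labels.

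For $d=n$ these problems are complete for the class PPA of problems solved by a parity argument [Pap94]. Much less is understood when $d$ is large. For additive valuations, enough cuts make the problem tractable [AG21], and it is natural to ask whether the same is true of the other valuations covered by the existence theorem. We answer this question in the negative.

#### Related work

Filos-Ratsikas and Goldberg [FG18, FG19] proved that consensus halving with $n$ additive agents and $n$ cuts is PPA-complete. This was extended to every constant $\varepsilon<1/5$ in [DFHM22], and recently to every $\varepsilon<1/3$ [Thr26].

Extra cuts were considered in [FFGZ18], which proves PPAD-hardness with $n+O(1)$ cuts. Filos-Ratsikas, Hollender, Sotiraki, and Zampetakis [FHSZ20] proved PPA-completeness with $n+n^{1-\delta}$ cuts for each $\delta>0$. To our knowledge, this is the largest number of cuts for which PPA-hardness was known, for any class of valuations. In the other direction, Alon and Graur [AG21] gave a polynomial-time algorithm for additive valuations that uses $O(n\log(1/\varepsilon))$ cuts.

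The work closest to ours is that of Deligkas, Filos-Ratsikas, and Hollender [DFH22], who consider a constant number $n$ of non-additive agents and $n$ cuts. They show that the problem is tractable for one general or two monotone agents, and PPA-complete for two general or three monotone agents.

The search problem for Tucker's lemma was introduced in [Pap94]. Aisenberg, Bonet, and Buss [ABB20] proved it PPA-complete already in dimension two. Versions on high-dimensional grids of constant width appear in [FG19], and analogues modulo $p$ in [FHSZ21]. In these completeness results the number of labels matches the dimension.

#### Our contribution

We prove that the dichotomies of [DFH22] hold for *any* polynomial number of cuts. The hard instances do not even depend on the number of cuts: every approximate halving of them reveals a solution to the given PPA problem. For two general or three monotone agents, hardness holds for every fixed $\varepsilon<1$, which is the whole non-trivial range. For exponentially small $\varepsilon$, it holds for three monotone submodular agents. Hence the algorithm of [AG21] has no analogue for submodular valuations unless PPA is tractable. In the query model we obtain an unconditional lower bound.

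We also classify Tucker's lemma in dimension $d$ with $n\le d$ pairs of labels. It is tractable for $n=1$ and PPA-complete in all other cases. The case $d=n=2$ gives a short new proof of the theorem of [ABB20].

As in [DFH22], our valuations are given by algorithms, and the ratio of their Lipschitz constant to $\varepsilon$ is exponential. For a fixed number of agents this ratio has to be superpolynomial, since otherwise exhaustive search is efficient. We make no claim about additive valuations.

The same spaces of divisions give a result of this kind for a decision problem. In the appendix we prove that, for every fixed $q\ge2$, distinguishing bipartite graphs from graphs that are not $q$-colourable is complete for logarithmic space.

#### Overview of key technical ideas

We reduce from the problem of finding an unmatched element in a succinctly given matching on a set of odd size $M$. The reduction in [ABB20] draws a graph as a system of paths in the plane. We avoid drawing anything and give a formula instead.

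Divide $[0,1]$ into $M$ cells. If $A$ is a union of cells, then $(-1)^{\text{number of cells in }A}$ changes sign when $A$ is complemented, and it can be computed without looking at the matching. We extend this function to all sets $A$. When a cut crosses a matched cell, the value passes from $\pm1$ to $\mp1$ by a half-turn around the origin of the plane. The partner of the cell decides the direction of the turn. Only at an unmatched cell does the value pass through the origin.

Rotations of the plane commute, so any number of cuts can be handled simultaneously. A matched pair of uncut cells contributes only its parity. The function can therefore be evaluated by inspecting the matching at the cuts alone.

#### Organisation of the paper

Section 2 defines the problems. Section 3 states the main results and the key theorem behind them. Section 4 explains the topology behind the construction and is not needed for the proofs. The key theorem is proved in Section 5 and applied in Section 6.

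## 2. Preliminaries

### 2.1. Total search problems

A reduction between search problems is a pair of polynomial-time maps, one taking instances forward and the other taking solutions back. We write $[M]=\{1,\dots,M\}$.

**Definition 2.1.** An instance of LONELY is an odd number $M$, in binary, and a circuit computing a map $C\colon[M]\to[M]$. Put $\pi(i)=C(i)$ if $C(C(i))=i$, and $\pi(i)=i$ otherwise. The task is to find $i$ with $\pi(i)=i$.

The map $\pi$ is an involution. We call its fixed points *lonely* and its two-element orbits *pairs*. The number of lonely elements is odd. LONELY is PPA-complete [Pap94, BCE+98].

### 2.2. Consensus halving

A *piece* is a finite union of subintervals of $[0,1]$. We identify pieces that differ in finitely many points. The *cuts* of a piece $A$ are the points of $(0,1)$ where it meets its complement $A^c$. Its length is denoted by $|A|$.

**Definition 2.2.** A *valuation* is a map $v$ from pieces to $[0,1]$ with $v(\emptyset)=0$ and $v([0,1])=1$. It is

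- *$L$-Lipschitz* if $|v(A)-v(B)|\le L\,|A\triangle B|$ for all $A,B$;
- *monotone* if $A\subseteq B$ implies $v(A)\le v(B)$;
- *submodular* if $v(A)+v(B)\ge v(A\cup B)+v(A\cap B)$ for all $A,B$.

An *$\varepsilon$-halving* of a list of valuations is a piece $A$ such that $|v(A)-v(A^c)|\le\varepsilon$ for every $v$ in the list.

**Definition 2.3.** Fix $n$ and a polynomial $d$, possibly constant, whose values are at least $n$. An instance of $\mathrm{CH}(n,d)$ consists of positive rationals $\varepsilon,L$ and $n$ valuations that are $L$-Lipschitz. Each valuation is given by a polynomial-time machine that evaluates it on pieces with rational cuts. The task is to find an $\varepsilon$-halving with at most $d(s)$ cuts, where $s$ is the length of the instance.

Properties of the valuations are treated as promises. One may equally accept violations of them as solutions, since our hard instances have none.

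**Theorem 2.4** ([DFH22]). *For every $n$, $\mathrm{CH}(n,n)$ is in PPA. It is solvable in polynomial time if $n=1$, and also if $n=2$ and the valuations are monotone.*

The same upper bounds hold for $\mathrm{CH}(n,d)$, because a solution with $n$ cuts is still allowed.

### 2.3. Tucker's lemma

**Definition 2.5.** Let $1\le n\le d$. An instance of $\mathrm{TUCKER}(d,n)$ is a number $m$, in binary, and a circuit computing a labelling
$$\lambda\colon\{-m,\dots,m\}^d\to\{\pm1,\dots,\pm n\}$$
such that $\lambda(-x)=-\lambda(x)$ whenever $\|x\|_\infty=m$. The task is to find $x,x'$ with $\|x-x'\|_\infty\le1$ and $\lambda(x)=-\lambda(x')$.

The problem $\mathrm{TUCKER}(n,n)$ is in PPA [Pap94, ABB20]. So is $\mathrm{TUCKER}(d,n)$, since we can set the last $d-n$ coordinates to zero. For $n=1$ the resulting problem is solved by binary search.

## 3. The Main Result

The first theorem treats consensus halving.

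**Theorem 3.1.** *For every polynomial $d\ge n$, the problem $\mathrm{CH}(n,d)$ is PPA-complete in each of the following cases:*

1. *$n\ge2$, and $\varepsilon$ is any fixed rational in $(0,1)$;*
2. *$n\ge3$, the valuations are monotone, and $\varepsilon$ is any fixed rational in $(0,1)$;*
3. *$n\ge3$, and the valuations are monotone, submodular, and $2$-Lipschitz.*

Together with Theorem 2.4, this determines the complexity for each of the three classes of valuations, every fixed number of agents, and every polynomial number of cuts.

**Theorem 3.2.** *For all $d\ge n\ge2$, the problem $\mathrm{TUCKER}(d,n)$ is PPA-complete. The reduction from LONELY runs in time polynomial in $d$ and in the length of its input.*

Both results follow from one construction. Given $M$, the *cells* are the intervals $I_i=[(i-1)/M,\,i/M]$ for $i\in[M]$. The *profile* of a piece $A$ is the vector $a(A)\in[0,1]^M$ with
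$$a_i(A)=M\,|A\cap I_i|.$$
We say that $A$ *splits* $i$ if some cut of $A$ lies in the interior of $I_i$.

**Theorem 3.3.** *Let $M$ be odd and let $\pi$ be an involution of $[M]$. There is a continuously differentiable map $\Phi=(\Phi_1,\Phi_2)\colon[0,1]^M\to[-1,1]^2$ such that, writing $F(A)=\Phi(a(A))$, the following hold.*

1. *$F(A^c)=-F(A)$ for every piece $A$, and $F(\emptyset)=(1,0)$.*
2. *Each partial derivative $\partial_i\Phi_r$ has absolute value at most $4$ and is $16$-Lipschitz in each variable. In particular, $\|F(A)-F(B)\|_\infty\le4M\,|A\triangle B|$.*
3. *If $\|F(A)\|_\infty<3/4$, then $A$ splits a lonely element.*
4. *If $A$ has rational cuts, then $F(A)$ can be computed exactly, in time polynomial in $\log M$ and the size of $A$, by evaluating $\pi$ only at the elements that $A$ splits.*

A piece splits at most as many elements as it has cuts. By (3), a lonely element can therefore be recovered in polynomial time from any piece $A$ with $\|F(A)\|_\infty\le1/2$. Each of our reductions produces such a piece.

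## 4. A Topological Detour

This section is informal. Recall first why an odd continuous map from pieces to the plane must vanish somewhere. Sweep one cut across the interval to go from $\emptyset$ to $[0,1]$, and then sweep another to return to $\emptyset$. The second half of this loop is the complement of the first. If the map avoids the origin, the image of the loop has odd degree. But the loop can be contracted using pieces with two cuts, so its degree must be zero.

We want a map for which this contradiction is visible only at lonely cells. Suppose that a cut crosses cell $i$, so that $a_i$ grows from $0$ to $1$, and that the value makes a half-turn anticlockwise. Along the complementary path, $a_i$ falls from $1$ to $0$. By oddness, the value again turns anticlockwise. So the direction in which the value turns as $a_i$ grows cannot depend on $i$ alone. It must be read from something else that complementation reverses.

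The partner $j$ of $i$ provides this. We turn anticlockwise if $a_j=0$ and clockwise if $a_j=1$, and symmetrically for $j$. Around the boundary of the square of values $(a_i,a_j)$, the four half-turns then have signs $+,-,+,-$. The boundary has degree zero, so the map extends over the square without meeting the origin. Measured in half-turns, one such extension is
$$a_i+a_j-2a_ia_j .$$

It remains to combine many pairs. For a general target this would raise an extension problem in each dimension. The circle is an Abelian group, so we can add the angles. This is in the spirit of the Dold–Thom construction [DT58], in which a map from a space to an Abelian group extends to finite configurations of points by summation. Here the points are the cuts, and two cuts that meet cancel.

## 5. Proof of Theorem 3.3

Fix $M$ and $\pi$.

### 5.1. The map

To keep all values rational, we replace the cosine by a piecewise quadratic function. Define $c\colon\mathbb R\to[-1,1]$ by
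$$c(t)=1-4t^2\quad\text{for }|t|\le\tfrac12,\qquad c(t+1)=-c(t)\quad\text{for all }t,$$
and put $\gamma(t)=(\gamma_1(t),\gamma_2(t))=\bigl(c(t),\,c(t-\tfrac12)\bigr)$.

**Lemma 5.1.** *We have $\gamma(0)=(1,0)$. For all $t$, we have $\gamma(t+1)=-\gamma(t)$ and $\|\gamma(t)\|_\infty\ge3/4$. Each $\gamma_r$ is differentiable, and $\gamma_r'$ is $8$-Lipschitz with $|\gamma_r'|\le4$.*

*Proof.* At $t=1/2$, both adjacent quadratic arcs of $c$ have value $0$ and derivative $-4$. Hence $c$ is continuously differentiable. On each arc, $|c'|\le4$ and $|c''|=8$. One of $t$ and $t-1/2$ is within $1/4$ of an integer, and there $|c|\ge3/4$. The remaining claims follow from the definition. ∎

For a set $U\subseteq[M]$ with $\pi(U)=U$ and a vector $a\in[0,1]^M$, let
$$\theta_U(a)=\sum_{\text{pairs }\{i,j\}\subseteq U}(a_i+a_j-2a_ia_j),\qquad
\rho_U(a)=\prod_{\text{lonely }i\in U}(1-2a_i).$$
We omit the subscript when $U=[M]$. Note that $|\rho_U|\le1$.

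**Definition 5.2.** Put $\Phi(a)=\rho(a)\,\gamma(\theta(a))$ and $F(A)=\Phi(a(A))$.

### 5.2. Oddness and small values

**Lemma 5.3.** *The map $F$ satisfies (1) and (3).*

*Proof.* Complementing $A$ replaces each $a_i$ by $1-a_i$. The term
$$a_i+a_j-2a_ia_j=a_i(1-a_j)+(1-a_i)a_j$$
is unchanged, and hence so is $\theta$. Each factor of $\rho$ changes sign, and the number of factors is odd. Therefore $F(A^c)=-F(A)$. For the empty piece we have $\theta=0$ and $\rho=1$, so $F(\emptyset)=(1,0)$.

If $A$ does not split $i$, then $a_i(A)\in\{0,1\}$. So if $A$ splits no lonely element, then $|\rho(a(A))|=1$, and Lemma 5.1 gives $\|F(A)\|_\infty\ge3/4$. ∎

### 5.3. Bounding the derivatives

**Lemma 5.4.** *The map $\Phi$ satisfies (2).*

*Proof.* The function $\theta$ depends only on the paired coordinates and is $1$-Lipschitz in each. The function $\rho$ depends only on the lonely coordinates and is $2$-Lipschitz in each.

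If $i$ is paired, then
$$\partial_i\Phi_r=\rho\cdot\gamma_r'(\theta)\cdot(1-2a_{\pi(i)}).$$
This has absolute value at most $4$. Its Lipschitz constant is at most $2\cdot4$ in a lonely coordinate, at most $8+4\cdot2$ in the coordinate $\pi(i)$, and at most $8$ in any other paired coordinate.

If $i$ is lonely, then
$$\partial_i\Phi_r=-2\,\rho_{[M]\setminus\{i\}}\cdot\gamma_r(\theta).$$
This has absolute value at most $2$. Its Lipschitz constant is at most $4$ in a lonely coordinate and at most $8$ in a paired one.

The bound for $F$ follows from $\sum_i|a_i(A)-a_i(B)|\le M\,|A\triangle B|$. ∎

### 5.4. Local evaluation

The definition of $F$ involves the whole involution, and we do not claim that $\theta$ or $\rho$ is easy to compute. The point of the construction is that their dependence on the unsplit cells combines into a single parity.

**Lemma 5.5.** *The map $F$ satisfies (4).*

*Proof.* Let $T$ be the set of elements split by $A$. Put $U=T\cup\pi(T)$, $W=[M]\setminus U$, and $a=a(A)$. Both $U$ and $W$ are invariant under $\pi$, so $\theta=\theta_U+\theta_W$ and $\rho=\rho_U\rho_W$.

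For $i\in W$ we have $a_i\in\{0,1\}$. Hence $\theta_W(a)$ is an integer, and
$$\theta_W(a)\equiv\sum_{\text{paired }i\in W}a_i\pmod 2,\qquad
\rho_W(a)=(-1)^{\sum_{\text{lonely }i\in W}a_i}.$$
Using $\gamma(t+1)=-\gamma(t)$, we obtain
$$F(A)=(-1)^{b}\,\rho_U(a)\,\gamma(\theta_U(a)),\qquad\text{where}\quad b=\sum_{i\in W}a_i=M|A|-\sum_{i\in U}a_i .$$

The size of $U$ is at most twice the number of cuts of $A$. The values of $\pi$ on $T$ determine both $U$ and the restriction of $\pi$ to $U$. The numbers $|A|$ and $a_i$ for $i\in U$ are computed directly from the cuts. So the formula can be evaluated in polynomial time by rational arithmetic. ∎

Lemmas 5.3, 5.4, and 5.5 together prove Theorem 3.3.

## 6. The Reductions

Throughout this section, $F$ is the map obtained from a given instance of LONELY. Membership in PPA was noted in Section 2, so only hardness remains.

### 6.1. Proof of Theorem 3.1

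It suffices to treat the smallest $n$ in each case, since agents can be repeated. All valuations below are computed from $|A|$ and $F(A)$, and hence in polynomial time. None of them depends on $d$. In each case we show that every $\varepsilon$-halving $A$ satisfies $\|F(A)\|_\infty\le1/2$.

For the first two cases, let $h$ be a real function on pieces with $h(A^c)=-h(A)$ and $h(\emptyset)\le-1/2$. Then
$$v_h(A)=\max\bigl(0,\min(1,\tfrac12+h(A))\bigr)$$
is a valuation, and it inherits Lipschitz bounds and monotonicity from $h$. If $|h(A)|\ge1/2$, then $|v_h(A)-v_h(A^c)|=1$. So for $\varepsilon<1$, every $\varepsilon$-halving of $v_h$ satisfies $|h(A)|<1/2$.

*Case 1.* Use the two functions $h=-F_1-F_2$ and $h=-F_1+F_2$. They are $8M$-Lipschitz and take the value $-1$ at $\emptyset$. If both are smaller than $1/2$ in absolute value at $A$, then $|F_1(A)|+|F_2(A)|<1/2$.

*Case 2.* As in [DFH22], we gain monotonicity at the cost of one more agent. Use
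$$h_0(A)=8M\bigl(|A|-\tfrac12\bigr),\qquad h_r=h_0+2F_r\quad(r=1,2).$$
Since $2F_r$ is $8M$-Lipschitz, all three functions are monotone and $16M$-Lipschitz. Their values at $\emptyset$ are at most $-4M+2\le-2$. If all three are smaller than $1/2$ in absolute value at $A$, then $|F_r(A)|<1/2$ for $r=1,2$.

*Case 3.* Let $\eta=1/(8M^2)$ and $\varepsilon=\eta/4$. For $r=1,2$, put
$$w_r(A)=3|A|-|A|^2+\eta F_r(A).$$
Then $w_r(A)=\Psi_r(a(A))$, where $\Psi_r=3u-u^2+\eta\Phi_r$ and $u=\frac1M\sum_ia_i$. We have
$$\partial_i\Psi_r=\frac{3-2u}{M}+\eta\,\partial_i\Phi_r\ \ge\ \frac1M-4\eta\ >\ 0,$$
so $w_r$ is monotone.

Increasing any coordinate by $\tau$ lowers the first term of $\partial_i\Psi_r$ by $2\tau/M^2$. It raises the second term by at most $16\eta\tau=2\tau/M^2$. Thus every partial derivative of $\Psi_r$ is non-increasing in every variable. By integration, for a fixed non-negative vector $e$, the difference $\Psi_r(a+e)-\Psi_r(a)$ is non-increasing in $a$. Take $e=a(A\setminus B)$ and compare the points $a(A\cap B)\le a(B)$. This gives
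$$w_r(A)-w_r(A\cap B)\ \ge\ w_r(A\cup B)-w_r(B),$$
so $w_r$ is submodular.

Let $Z_r=w_r([0,1])-w_r(\emptyset)=2-2\eta F_r(\emptyset)$, which lies in $[7/4,2]$. The three valuations are
$$v_0(A)=|A|,\qquad v_r(A)=\frac{w_r(A)-w_r(\emptyset)}{Z_r}\quad(r=1,2).$$
They are monotone and submodular. They are also $2$-Lipschitz, since $(3+4M\eta)/Z_r\le2$.

Let $A$ be an $\varepsilon$-halving. The valuation $v_0$ gives $\bigl|2|A|-1\bigr|\le\varepsilon$. For $r=1,2$ we have
$$Z_r\bigl(v_r(A)-v_r(A^c)\bigr)=2\bigl(2|A|-1\bigr)+2\eta F_r(A).$$
Hence $2\eta|F_r(A)|\le4\varepsilon=\eta$, that is, $|F_r(A)|\le1/2$. ∎

### 6.2. Proof of Theorem 3.2

We use the standard encoding of divisions by points of a sphere [AW86, SS03], restricted to a hemisphere. For $x\in[-1,1]^d$, let
$$y=(x_1,\dots,x_d,\,1-\|x\|_\infty),\qquad z=y/\|y\|_1 .$$
Note that $\|y\|_1\ge1$. Divide $[0,1]$ into consecutive intervals of lengths $|z_1|,\dots,|z_{d+1}|$. Let $A(x)$ be the union of those intervals for which $z_j>0$.

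**Lemma 6.1.** *If $\|x\|_\infty=1$, then $A(-x)=A(x)^c$. For all $x,x'$, we have $|A(x)\triangle A(x')|\le2(d+1)^2\|x-x'\|_\infty$.*

*Proof.* If $\|x\|_\infty=1$, then the last coordinate of $y$ is zero, so negating $x$ negates $z$. This proves the first claim.

For the second, put $\delta=\|x-x'\|_\infty$. Then $\|y-y'\|_1\le(d+1)\delta$. Since $\|y\|_1\ge1$, it follows that $\|z-z'\|_1\le2(d+1)\delta$.

Each of the $d$ division points moves by at most $\|z-z'\|_1$. So, outside a set of length at most $d\|z-z'\|_1$, every point lies in an interval with the same index $j$ in both divisions. Such a point can belong to $A(x)\triangle A(x')$ only if $z_j$ and $z'_j$ have opposite signs. In that case $|z_j|\le|z_j-z_j'|$, so these intervals have total length at most $\|z-z'\|_1$. Altogether, $|A(x)\triangle A(x')|\le(d+1)\|z-z'\|_1$. ∎

It suffices to prove hardness for $n=2$. Let $m=16M(d+1)^2$. For $x\in\{-m,\dots,m\}^d$, put $f(x)=F(A(x/m))$.

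If $f(x)\neq0$, let $r\in\{1,2\}$ be the first index maximising $|f_r(x)|$, and set $\lambda(x)=\operatorname{sign}(f_r(x))\cdot r$. If $f(x)=0$, let $\lambda(x)$ be the sign of the first non-zero coordinate of $x$, or $1$ if $x=0$. By Lemma 6.1 and the oddness of $F$, we have $\lambda(-x)=-\lambda(x)$ on the boundary. By Theorem 3.3(4), a circuit for $\lambda$ can be built in time polynomial in $d$ and the length of the instance.

Let $x,x'$ be a solution, say with $\lambda(x)=r>0$ and $\lambda(x')=-r$. Then $f_r(x)\ge0\ge f_r(x')$, and so
$$\|f(x)\|_\infty=f_r(x)\le f_r(x)-f_r(x')\le\frac{4M\cdot2(d+1)^2}{m}=\frac12 .$$
Thus $A(x/m)$ splits a lonely element. ∎

### 6.3. A query lower bound

Suppose now that the valuations are given by an oracle that evaluates them on any piece. The *cost* of an algorithm is the total number of cuts in its queries and its answer, in the worst case.

**Theorem 6.2.** *Let $M$ be odd, and consider any one of the three families of instances in Section 6.1, with $\pi$ ranging over the involutions of $[M]$. A randomised algorithm that finds an $\varepsilon$-halving with probability at least $1/2$ on every instance of the family has cost at least $M/4$.*

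The cost is therefore $\Omega(L)$ in Cases 1 and 2, and $\Omega(\varepsilon^{-1/2})$ in Case 3.

*Proof.* Choose $\pi$ uniformly among the involutions with exactly one lonely element. By Theorem 3.3(4), an algorithm of cost $t$ can be simulated with one evaluation of $\pi$ per cut. We also evaluate $\pi$ at the elements split by the answer. If the answer is correct, one of these at most $t$ evaluations finds the lonely element.

Fix the random choices of the algorithm, and ignore evaluations whose result is already known. After $j$ unsuccessful evaluations, exactly $j$ pairs are known. The lonely element is then uniform among the other $M-2j$ elements. If $t<M/4$, the probability of success is at most
$$\sum_{j<t}\frac1{M-2j}\le\frac{t}{M-2t}<\frac12 .\qquad∎$$

## Appendix A. Colouring bipartite graphs

Bipartiteness can be decided in logarithmic space, as a consequence of Reingold's theorem [Rei08]. We show that the problem remains complete for this class however wide a constant gap in the number of colours is promised. The reduction lets the cuts of a division move in an arbitrary graph instead of an interval.

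**Theorem A.1.** *For every fixed $q\ge2$, distinguishing bipartite graphs from graphs that are not $q$-colourable is $\mathsf L$-complete under first-order reductions.*

*Proof.* We reduce from the problem of deciding whether two vertices $s,t$ of an undirected graph $\Gamma$ lie in different components. This problem is $\mathsf L$-hard under first-order reductions (see [Imm99]).

Let $d=q$. A *configuration* is a tuple $x=(\sigma;v_1,\dots,v_d)$ with $\sigma\in\{\pm1\}$ and $v_j\in V(\Gamma)$. We write $-x$ for the configuration with the opposite sign. A *move* is one of the following operations:

- (a) replace one $v_j$ by a neighbour in $\Gamma$;
- (b) swap two of the $v_j$;
- (c) replace two equal entries $v,v$ by $w,w$, for any vertex $w$;
- (d) replace an entry $s$ by $t$, or $t$ by $s$, and negate $\sigma$.

Moves are reversible and commute with negation. Two configurations are *close* if at most $4d+2$ moves connect them. The output graph has a vertex $(x,i)$ for each configuration $x$ and each $i\in[q+1]$. Distinct vertices $(x,i)$ and $(y,j)$ are adjacent when $x$ is close to $-y$. Since $d$ is fixed, this graph is first-order definable from $(\Gamma,s,t)$.

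Suppose that $s$ and $t$ lie in different components. Let $\chi$ be $-1$ on the component of $s$ and $1$ elsewhere. The product $\sigma\prod_j\chi(v_j)$ is preserved by every move and is negated by $x\mapsto-x$. It is therefore a proper $2$-colouring.

Now suppose that $s=u_0,u_1,\dots,u_\ell=t$ is a path, and assume that the output graph has a proper $q$-colouring. No $x$ is close to $-x$, since its $q+1$ copies would form a clique. The colours of the vertices $(x,1)$ thus define a colouring of the configurations in which $x$ and $y$ differ whenever $x$ is close to $-y$.

For $e=(e_0,\dots,e_d)\in\{\pm1\}^{d+1}$ and integers $0=p_0\le p_1\le\dots\le p_{d+1}=\ell$, define
$$x(e,p)=(e_0;v_1,\dots,v_d),\qquad
v_j=\begin{cases}u_{p_j}&\text{if }e_{j-1}\ne e_j,\\ t&\text{otherwise.}\end{cases}$$
If $p_j=p_{j+1}$, then negating $e_j$ changes $x(e,p)$ by at most one move. Indeed, for $j=0$ this is a move of type (d). For $0<j<d$ it is a move of type (b) or (c). For $j=d$ nothing changes.

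Let $S$ be the sphere of all $z=(z_0,\dots,z_d)$ with $\|z\|_1=1$. For $z\in S$, put
$$p_j(z)=\bigl\lfloor\ell\,(|z_0|+\dots+|z_{j-1}|)\bigr\rfloor .$$
Let $e_j(z)$ be the sign of $z_j$, or, if $z_j=0$, the sign of the first non-zero coordinate of $z$. The configuration $x(z)=x(e(z),p(z))$ satisfies $x(-z)=-x(z)$.

Fix $z$, and let $z'$ be sufficiently near it. Then $|p_j(z')-p_j(z)|\le1$ for all $j$. Moreover, $e_j(z')\neq e_j(z)$ is possible only when $z_j=0$, in which case $p_j(z)=p_{j+1}(z)$. So at most $d$ moves lead from $x(z')$ to $x(e(z'),p(z))$, and at most $d+1$ further moves lead to $x(z)$.

Give each $z\in S$ the colour of $x(z)$. The closures of the $q$ colour classes cover a $d$-dimensional sphere. By the Lusternik–Schnirelmann theorem [Mat03], in any cover of this sphere by at most $d+1$ closed sets, one set contains two antipodal points. So there are $z\in S$ and points $z'$, $z''$ of the same colour, arbitrarily near $z$ and $-z$ respectively. Both $x(z')$ and $-x(z'')$ are then within $2d+1$ moves of $x(z)$. Hence $x(z')$ is close to $-x(z'')$, a contradiction. ∎
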